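\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{remark}
\newtheorem*{claimproof}{Proof}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\claimend}{{\hfill $\blacksquare$}}
\setlist[enumerate]{label=(\roman*),font=\textup,noitemsep}

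\title{Borel Coding of Compacta by Homogeneous Peano Continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Zielinski, homeomorphism of compact metrizable spaces is a complete orbit equivalence relation. We prove that the same is true for homogeneous compact spaces, which answers a question attributed to him. In fact, to every compactum $K$ we assign, in a Borel measurable way, a homogeneous Peano continuum of dimension at most two which determines $K$ and whose homeomorphism type depends only on that of $K$. The bound on the dimension is optimal. The compactum is stored as a set of probability measures which is preserved by all homeomorphisms of the continuum.
\end{abstract}

\section{Introduction}

A classification problem often becomes easier when the objects are required to be highly symmetric. In topology the basic requirement of this kind is homogeneity: any point of the space can be sent to any other point by a homeomorphism. A striking example is due to Anderson \cite{Anderson}, who proved that the circle and the Menger curve are the only homogeneous Peano continua of dimension one. It is natural to ask how much of this simplicity survives in general, and Borel reducibility (see \cite{Gao}) makes the question precise.

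Without homogeneity the situation is well understood. Zielinski \cite{Zielinski} proved that homeomorphism of compacta is a complete orbit equivalence relation, that is, it is exactly as complicated as the most complicated relation induced by a Borel action of a Polish group. This was extended to continua by Chang and Gao \cite{ChangGao}, to Peano continua by Cie\'sla \cite{Ciesla} and to absolute retracts by Krupski and Vejnar \cite{KV}. All these reductions mark closed sets by attaching isolated points, arcs or cones, so the resulting spaces are not homogeneous. Cie\'sla \cite[Problem 1]{Ciesla} records the following problem and attributes it to Zielinski: is homeomorphism of homogeneous compacta a complete orbit equivalence relation? The best lower bound we know of in the literature is isomorphism of countable graphs. It follows from the theorem of Paolini and Shelah \cite{PaoliniShelah} on torsion-free abelian groups, because a compact connected abelian group is determined by its first \v{C}ech cohomology group. This bound is strictly below the complete relation \cite{Hjorth}.

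We answer the question affirmatively, already for Peano continua and in the least possible dimension.

\begin{thmx}[with details in Theorem \ref{Main}]
To every compactum $K$ one can assign, in a Borel measurable way, a homogeneous Peano continuum $X_K$ of dimension at most two so that $X_K$ and $X_L$ are homeomorphic if and only if $K$ and $L$ are.
\end{thmx}

\begin{thmx}[with details in Corollary \ref{Complete}]
Homeomorphism of homogeneous Peano continua of dimension at most two is a complete orbit equivalence relation.
\end{thmx}

\begin{thmx}[with details in Corollary \ref{Groups}]
The space of probability measures on $X_K$ contains a copy of $K$ which is invariant under all homeomorphisms of $X_K$. The induced homomorphism $\Homeo(X_K)\to\Homeo(K)$ is surjective and its kernel acts transitively on $X_K$.
\end{thmx}

Our construction resembles the proof of the Borel measurable Hahn--Mazurkiewicz theorem of Dud\'ak and Vejnar \cite{DV}. They describe a given Peano continuum by a refining sequence of finite covers by small continua, make every combinatorial choice a Borel function of the input, and pass to the limit. Here the order is the opposite. The finite patterns are chosen first, as Borel functions of $K$, and the Peano continuum is their limit. The patterns are finite graphs whose vertices carry weights depending on a point $q\in K$. In the limit the weights become measures $\mu_q$ on $X_K$. Since these measures do not single out any point, they do not obstruct homogeneity. To make them topologically visible, we allow a new cohomology class to appear only along a connected set whose measure exceeds $\frac12$ for some $q$.

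Several tools are borrowed. Projective Fra\"iss\'e limits are due to Irwin and Solecki \cite{IS}, and approximate versions were developed by Kubi\'s \cite{Kubis}. Our framework of finite graphs with monotone or acyclic mappings, their amalgamation by fibre products and the passage to a Peano continuum come from the work of Panagiotopoulos and Solecki on the Menger curve \cite{PS}. Lemma \ref{Vietoris} is a finite form of the Vietoris mapping theorem \cite{Vietoris}, and moving mass between neighbouring cells is an idea familiar from Oxtoby and Ulam \cite{OU}. The new ingredient is the interplay of the weights with cohomology.

Theorem B shows in particular that bounding the dimension by two does not lower the complexity of compacta (compare the problem raised in \cite{KV, DVdim}). Anderson's theorem rules out dimension one only in the locally connected case, so the following is left open.

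\begin{question}
Is homeomorphism of one-dimensional homogeneous continua a complete orbit equivalence relation?
\end{question}

\section{Preliminaries}

This section fixes the terminology and lists the results we quote. A compactum is a nonempty compact metrizable space, a continuum is a connected compactum, and a Peano continuum is a locally connected continuum. We write $Q$ for the Hilbert cube, $\mathcal K(Y)$ for the space of nonempty compact subsets of $Y$ with the Vietoris topology, and $C(Y,Z)$ for the space of continuous mappings with the uniform topology. Compacta are coded by elements of $\mathcal K(Q)$. Measures are Borel probability measures, and they carry the weak$^*$ topology.

An equivalence relation $E$ on a standard Borel space is Borel reducible to $F$ if there is a Borel measurable mapping $\Phi$ such that $xEy$ is equivalent to $\Phi(x)F\Phi(y)$. Homeomorphism on $\mathcal K(Q)$ is Borel reducible to an orbit equivalence relation of a Polish group action (Kechris and Solecki, see \cite{Zielinski}). Accordingly, we say that homeomorphism on a class $\mathcal X\subseteq\mathcal K(Q)$ is a \emph{complete orbit equivalence relation} if every orbit equivalence relation of a Borel action of a Polish group is Borel reducible to homeomorphism by a mapping with values in $\mathcal X$.

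\begin{theorem*}[{Zielinski \cite[Theorem 1]{Zielinski}}]
Homeomorphism on $\mathcal K(Q)$ is a complete orbit equivalence relation.
\end{theorem*}

\begin{theorem*}[{Kuratowski and Ryll-Nardzewski, see \cite[12.13]{Kechris}}]
Let $Z$ be a standard Borel space and let $F_z$, $z\in Z$, be nonempty closed subsets of a Polish space $Y$. Assume that $\{z;\ F_z\cap U\neq\emptyset\}$ is Borel for every open $U\subseteq Y$. Then there are Borel measurable mappings $u_i\colon Z\to Y$, $i\in\N$, such that $\{u_i(z);\ i\in\N\}$ is a dense subset of $F_z$ for every $z$.
\end{theorem*}

We also use the following standard facts. A continuum which is a finite union of arbitrarily small continua is locally connected (see \cite[Corollary 4.3]{DV}). A compactum has dimension at most two if it has finite closed covers of arbitrarily small mesh in which no point belongs to four members (see \cite[Section 1.6]{Engelking}). If $\mu$ is a nonatomic measure on a compactum and $W$ is a Borel set, then $W$ contains compact sets of every measure $t\in[0,\mu(W))$, and $W$ can be split into any finite number of Borel sets of equal measure.

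A \emph{graph} is a set with a reflexive symmetric relation $\sim$, called adjacency. Subsets of graphs are regarded as induced subgraphs, and two pairs in a product of graphs are adjacent if they are adjacent in both coordinates. A \emph{clique} is a nonempty finite set of pairwise adjacent vertices. Connected graphs are nonempty, and $\dist$ is the path distance. Mappings between graphs are always assumed to preserve adjacency.

A \emph{cocycle} on a graph $A$ is a $\Z_2$-valued function $c$ on the pairs of adjacent vertices such that $c(a,a')+c(a',a'')=c(a,a'')$ whenever $\{a,a',a''\}$ is a clique. A \emph{coboundary} is a cocycle of the form $c(a,a')=u(a)+u(a')$. The group of cocycles modulo coboundaries is denoted by $H(A)$. It is the first cohomology group, with coefficients in $\Z_2$, of the simplicial complex of cliques of $A$. A mapping $f\colon B\to A$ induces a homomorphism $f^*\colon H(A)\to H(B)$. A class \emph{vanishes} on a subgraph if its restriction to that subgraph is zero. A graph $A$ is \emph{acyclic} if it is connected and $H(A)=0$.

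Two mappings $f,g\colon B\to A$ are \emph{contiguous} if $b\sim b'$ implies $f(b)\sim g(b')$. In this case $f^*=g^*$, since for every cocycle $c$ we have
\[ c(f(b),f(b'))+c(g(b),g(b'))=c(f(b),g(b))+c(f(b'),g(b')). \]
A vertex $a$ is \emph{dominated} by a vertex $a'\neq a$ if every vertex adjacent to $a$ is adjacent to $a'$. The retraction sending $a$ to $a'$ is then contiguous to the identity. Hence deleting $a$ does not affect connectedness, and the restriction $H(A)\to H(A\setminus\{a\})$ is an isomorphism. In particular, a finite graph with a vertex adjacent to all vertices is acyclic. We call such a graph a \emph{cone}.

Finally, let $Y$ be a compact metric space. For $\varepsilon>0$ let $Y_\varepsilon$ be the graph on $Y$ in which points at distance less than $\varepsilon$ are adjacent. Let $\check H(Y)$ be the direct limit of the groups $H(Y_\varepsilon)$ as $\varepsilon\to0$. This is Vietoris' description of the first \v{C}ech cohomology group. We only need that continuous mappings, being uniformly continuous, induce homomorphisms of these groups in a functorial way.

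\section{Admissible mappings between finite graphs}

In this section we introduce the mappings from which our continua will be built. We show that they can be composed and amalgamated, and then we present four examples. All graphs in this section are finite, and a compactum $K$ is fixed.

\begin{definition}
Let $f\colon B\to A$ be a mapping of graphs.
\begin{enumerate}
\item $f$ is \emph{monotone} if every fibre $f^{-1}(a)$ is connected and every pair of adjacent vertices of $A$ is the image of a pair of adjacent vertices of $B$. Equivalently, preimages of connected sets are connected.
\item $f$ is \emph{regular} if it is monotone and, for every clique $\sigma\subseteq A$, no nonzero class in $H(f^{-1}(\sigma))$ vanishes on all the fibres $f^{-1}(a)$, $a\in\sigma$.
\item $f$ is \emph{acyclic} if $f^{-1}(\sigma)$ is acyclic for every clique $\sigma\subseteq A$.
\item A \emph{twist} of $f$ is a family of classes $\alpha_a\in H(f^{-1}(a))$, $a\in A$, such that whenever $a\sim a'$, the classes $\alpha_a$ and $\alpha_{a'}$ are restrictions of a single class in $H(f^{-1}(\{a,a'\}))$. Its \emph{support} is the set $\{a\in A;\ \alpha_a\neq0\}$.
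\end{enumerate}
\end{definition}

If $f$ is monotone or regular, then so is its restriction $f^{-1}(S)\to S$ for any $S\subseteq A$. An acyclic mapping is regular and has no nonzero twist.

\begin{lemma}\label{Vietoris}
If $f\colon B\to A$ is monotone, then $f^*$ is injective. If $f$ is regular, then the image of $f^*$ consists exactly of the classes which vanish on all fibres of $f$.
\end{lemma}
\begin{proof}
Let $c$ be a cocycle on $A$ whose pullback is the coboundary of a function $u$. As $c(a,a)=0$ and the fibres are connected, $u=v\circ f$ for some $v$. Since adjacent pairs lift, $c$ is the coboundary of $v$.

Classes in the image of $f^*$ clearly vanish on the fibres. Conversely, let $f$ be regular and let $\alpha\in H(B)$ vanish on the fibres. Represent $\alpha$ by a cocycle $c$ which is zero on all pairs lying in one fibre. For every clique $\sigma\subseteq A$, regularity shows that on $f^{-1}(\sigma)$ the cocycle $c$ is the coboundary of a function. This function is constant on the fibres, so
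\[ c(b,b')=u_\sigma(f(b))+u_\sigma(f(b'))\qquad\text{for adjacent } b,b'\in f^{-1}(\sigma) \]
with some $u_\sigma\colon\sigma\to\Z_2$. Using cliques with at most two elements we see that $c(b,b')=\bar c(f(b),f(b'))$ for a unique function $\bar c$ on the adjacent pairs of $A$. Using cliques with three elements we see that $\bar c$ is a cocycle.
\end{proof}

A \emph{weight} on a graph $A$ is a family $\mu=(\mu_q)_{q\in K}$ of probability measures on $A$ such that $q\mapsto\mu_q(a)$ is continuous and strictly positive for every $a\in A$. We put
\[ \|\mu-\mu'\|=\max_{q\in K}\sum_{a\in A}|\mu_q(a)-\mu'_q(a)|. \]
The image of a weight $\nu$ under a surjection $f$ is denoted by $f_*\nu$. Taking images does not increase distances. A set $S\subseteq A$ is \emph{heavy} for $\mu$ if $\mu_q(S)>\frac12$ for some $q\in K$.

\begin{definition}
Let $\nu$ be a weight on $B$. A mapping $f\colon B\to A$ is \emph{$\nu$-admissible} if it is regular and the support of every nonzero twist of $f$ is heavy for $f_*\nu$. If moreover $f_*\nu=\mu$, we say that $f\colon(B,\nu)\to(A,\mu)$ is an \emph{arrow}.
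\end{definition}

Acyclic mappings are admissible for every weight. Since there are only finitely many twists, the set of weights $\nu$ for which a given mapping is $\nu$-admissible is open.

\begin{lemma}\label{Composition}
If $g\colon C\to B$ is $\lambda$-admissible and $f\colon B\to A$ is $g_*\lambda$-admissible, then $f\circ g$ is $\lambda$-admissible.
\end{lemma}
\begin{proof}
Clearly $h=f\circ g$ is monotone. Let $\sigma\subseteq A$ be a clique and let $\alpha\in H(h^{-1}(\sigma))$ vanish on the fibres of $h$. By Lemma \ref{Vietoris}, $\alpha=g^*\beta$ for some $\beta\in H(f^{-1}(\sigma))$, and $\beta$ vanishes on the fibres of $f$. Thus $\beta=0$, and $h$ is regular.

Let $(\alpha_a)$ be a nonzero twist of $h$ with support $S$. For $b\in B$ let $\alpha'_b$ be the restriction of $\alpha_{f(b)}$ to $g^{-1}(b)$. Then $(\alpha'_b)$ is a twist of $g$ whose support is contained in $f^{-1}(S)$. If this twist is nonzero, then $S$ is heavy for $h_*\lambda$. If it is zero, then Lemma \ref{Vietoris} gives classes $\beta_a\in H(f^{-1}(a))$ with $\alpha_a=g^*\beta_a$. For $a\sim a'$, a common extension of $\alpha_a$ and $\alpha_{a'}$ also vanishes on the fibres of $g$, so it is the pullback of a class on $f^{-1}(\{a,a'\})$. By injectivity this class extends $\beta_a$ and $\beta_{a'}$. Hence $(\beta_a)$ is a twist of $f$ with support $S$, and $S$ is heavy again.
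\end{proof}

\begin{lemma}\label{Amalgamation}
Let $f\colon B\to A$ and $g\colon C\to A$ be monotone, and let $\nu,\lambda$ be weights on $B,C$ with $f_*\nu=g_*\lambda=\mu$. Put
\[ B\times_AC=\{(b,c)\in B\times C;\ f(b)=g(c)\},\qquad \omega_q(b,c)=\frac{\nu_q(b)\lambda_q(c)}{\mu_q(f(b))}. \]
Then $\omega$ is a weight on $B\times_AC$ with marginals $\nu$ and $\lambda$. If $f$ is $\nu$-admissible, then the projection $\tilde f\colon B\times_AC\to C$ is $\omega$-admissible. If $f$ is acyclic, then so is $\tilde f$. The same holds with the roles of $f$ and $g$ exchanged.
\end{lemma}
\begin{proof}
The assertion about $\omega$ is immediate. Let $\sigma\subseteq C$ be a clique. The first projection maps $\tilde f^{-1}(\sigma)$ onto $f^{-1}(g(\sigma))$, and two vertices of $\tilde f^{-1}(\sigma)$ are adjacent if and only if their images are. So, up to deleting dominated vertices, the two graphs are the same. Therefore $\tilde f^{-1}(\sigma)$ is connected, and the projection identifies $H(\tilde f^{-1}(\sigma))$ with $H(f^{-1}(g(\sigma)))$, compatibly with restrictions. It follows that $\tilde f$ is regular if $f$ is regular, and acyclic if $f$ is acyclic.

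Under this identification a twist of $\tilde f$ is a family $\alpha_c\in H(f^{-1}(g(c)))$ such that for $c\sim c'$ the classes $\alpha_c,\alpha_{c'}$ have a common extension to $f^{-1}(\{g(c),g(c')\})$. Since the fibres of $g$ are connected, $\alpha_c=\beta_{g(c)}$ for some family $(\beta_a)$. Since adjacent pairs lift along $g$, this family is a twist of $f$. If $S$ is its support, then the support of $(\alpha_c)$ is $g^{-1}(S)$, and $\lambda_q(g^{-1}(S))=\mu_q(S)$ for all $q$.
\end{proof}

We turn to the examples. The first one will make cells small and keep the dimension low.

\begin{lemma}\label{Subdivision}
For every graph $A$ there are a graph $A''$ and a mapping $s\colon A''\to A$, admissible for every weight, such that:
\begin{enumerate}
\item $A''$ has no clique with four elements;
\item $s$ sends vertices at distance at most $2$ to adjacent vertices;
\item for every $a\in A$ there is $\bar a\in A''$ such that $s$ sends all vertices adjacent to $\bar a$ to $a$.
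\end{enumerate}
\end{lemma}
\begin{proof}
Order $A$ linearly. Let $A'$ be the set of cliques of $A$ with at most three elements, two of them being adjacent if one contains the other. We check that the mapping $\max\colon A'\to A$ is acyclic. Let $F$ be the preimage of a clique $\sigma$ and let $F_0=\{\tau\in A';\ \tau\subseteq\sigma\}$. The clique complex of $F_0$ is the barycentric subdivision of the $2$-skeleton of a simplex, so $F_0$ is acyclic. The formula $r(\tau)=\tau\cap\sigma$ defines a retraction of $F$ onto $F_0$ with $r(\tau)\sim\tau$. Hence $F$ is connected. If $c$ is a cocycle on $F$ and $\tau\subseteq\tau'$, then the cliques $\{r(\tau),\tau,\tau'\}$ and $\{r(\tau),r(\tau'),\tau'\}$ give
\[ c(\tau,\tau')+c(r(\tau),r(\tau'))=c(\tau,r(\tau))+c(\tau',r(\tau')). \]
So $c$ is cohomologous to a cocycle pulled back from $F_0$, and $H(F)=0$.

Now repeat the construction with $A'$ in place of $A$, using an order in which larger cliques come earlier. The vertices of $A''=(A')'$ are chains in $A'$, and the acyclic mapping $A''\to A'$ sends a chain to its smallest member with respect to inclusion. Let $s$ be the composition $A''\to A'\to A$. It is admissible by Lemma \ref{Composition}. Item (i) is clear, and (iii) holds for the chain $\bar a=\{\{a\}\}$. For (ii), let $\xi,\xi'$ be nonadjacent chains which are both adjacent to $\eta$. Then either $\xi,\xi'\subseteq\eta$ or $\eta\subseteq\xi,\xi'$. In both cases the smallest members of $\xi$ and $\xi'$ are subsets of the largest member of $\eta$, so $s(\xi)\sim s(\xi')$.
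\end{proof}

The second example creates a cohomology class along a heavy set.

\begin{lemma}\label{Circle}
Let $\mu$ be a weight on $A$ and let $J\subseteq A$ be connected and heavy. Then there are an arrow $f\colon(D,\nu)\to(A,\mu)$ and a class $\beta\in H(D)$ which vanishes on $f^{-1}(A\setminus J)$ but on no fibre $f^{-1}(a)$ with $a\in J$.
\end{lemma}
\begin{proof}
Let $O$ be the cycle on the vertices $0,1,2,3$, so that $H(O)=\Z_2$. Let $D=(A\times\{0\})\cup(J\times O)\subseteq A\times O$, let $f$ be the first projection and let $\beta$ be the pullback of the generator of $H(O)$ under the second one. Define $\nu$ by distributing the weight of each vertex of $A$ equally over its fibre.

If a clique $\sigma\subseteq A$ misses $J$, then $f^{-1}(\sigma)$ is a clique. If $a\in\sigma\cap J$, then in $f^{-1}(\sigma)$ every vertex $(a',i)$ with $a'\neq a$ is dominated by $(a,i)$. So $f^{-1}(\sigma)$ is connected and the restriction $H(f^{-1}(\sigma))\to H(f^{-1}(a))=\Z_2$ is an isomorphism. Thus $f$ is regular, and a twist which is nonzero at some $a\in J$ is nonzero at all neighbours of $a$ in $J$. Since $J$ is connected, a nonzero twist has support $J$.
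\end{proof}

The third example allows us to correct a small error in a weight. Let $T(A)$ be the set of pairs $(a,a')$ with $a\sim a'$, where $(a,a')$ is adjacent to $(b,b')$ if $\{a,a',b,b'\}$ is a clique. Let $t_1,t_2\colon T(A)\to A$ be the projections.

\begin{lemma}\label{Transport}
The mappings $t_1,t_2$ are acyclic. If $A$ is connected and $\mu$ is a weight on $A$, then there is $\varepsilon=\varepsilon(A,\mu)>0$ such that for every weight $\mu'$ with $\|\mu'-\mu\|<\varepsilon$ there is a weight $\theta$ on $T(A)$ satisfying $(t_1)_*\theta=\mu'$ and $(t_2)_*\theta=\mu$.
\end{lemma}
\begin{proof}
For a clique $\sigma$, the mapping $(a,a')\mapsto(a,a)$ of $t_1^{-1}(\sigma)$ into itself is contiguous to the identity and its image is a clique. So $t_1$ is acyclic, and by symmetry so is $t_2$.

Let $\varepsilon=\min_{q,a}\mu_q(a)/(3|A|)$. Fix $o\in A$ and, for each $b\in A$, a path from $b$ to $o$ without repeated vertices. Let $\chi_b(a,a')$ be $1$ if this path steps from $a$ to $a'$, $-1$ if it steps from $a'$ to $a$, and $0$ otherwise. Put
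\[ F_q(a,a')=\sum_{b\in A}\big(\mu'_q(b)-\mu_q(b)\big)\chi_b(a,a'). \]
Then $F_q$ is antisymmetric, $|F_q|<\varepsilon$ and $\sum_{a'}F_q(a,a')=\mu'_q(a)-\mu_q(a)$. For distinct adjacent $a,a'$ let $\theta_q(a,a')=\varepsilon+\frac12F_q(a,a')$, and define $\theta_q(a,a)$ so that the first marginal is $\mu'_q$. The choice of $\varepsilon$ makes all these numbers positive. The second marginal at $a$ equals $\mu'_q(a)-\sum_{a'}F_q(a,a')=\mu_q(a)$.
\end{proof}

The last example is the source of homogeneity. It offers several almost identical mappings, so that every vertex lying over $v$ is sent to a prescribed neighbour $w$ by one of them.

\begin{lemma}\label{Finger}
Let $\nu$ be a weight on $D$, let $v,w\in D$ be distinct adjacent vertices and let $r\geq2$. There are a graph $G$ with a weight $\gamma$ and acyclic mappings $\rho,\rho_1,\dots,\rho_r\colon G\to D$ such that:
\begin{enumerate}
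\item $\rho_*\gamma=\nu$ and $\|(\rho_j)_*\gamma-\nu\|\leq2/r$ for all $j$;
\item for every $z\in\rho^{-1}(v)$ there is $j$ with $\rho_j(z)=w$;
\item if $\rho_j(z)\neq\rho(z)$, then $\rho_j(z)\in\{v,w\}$ and $\rho(z)\sim v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Lambda=\{u\in D\setminus\{v\};\ u\sim v\}$. The graph $G$ consists of the graph $D\setminus\{v\}$ and of new vertices $v_1,\dots,v_r$ and $u^+$, $u\in\Lambda$. Every $v_i$ is adjacent to all the new vertices. For $u,u'\in\Lambda$ with $u\sim u'$ (including $u=u'$), the vertex $u^+$ is adjacent to $u'$ and to $(u')^+$. There are no other new adjacencies.

All our mappings are the identity on $D\setminus\{v\}$. Let $\rho(u^+)=u$ and $\rho(v_i)=v$. Let $\rho_j$ send $w^+$ and $v_j$ to $w$, and all the other new vertices to $v$. These mappings preserve adjacency, and (ii) and (iii) hold. Put $\gamma_q(v_i)=\nu_q(v)/r$, put $\gamma_q(u^+)=\nu_q(u)/r$ and $\gamma_q(u)=(1-1/r)\nu_q(u)$ for $u\in\Lambda$, and let $\gamma_q=\nu_q$ elsewhere. The mappings $\rho$ and $\rho_j$ differ only at $v_j$ and at the vertices $u^+$, whose total weight is at most $1/r$. This gives (i).

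It remains to verify acyclicity. Let $\sigma\subseteq D$ be a clique. If $\sigma\cap\Lambda=\emptyset$, then $\rho^{-1}(\sigma)$ is a clique. If $u\in\sigma\cap\Lambda$, then $\rho^{-1}(\sigma)$ is a cone, with apex $u^+$ if $v\in\sigma$ and with apex $u$ otherwise. For $\rho_j$ there are three cases.

If $v,w\notin\sigma$, then $\rho_j^{-1}(\sigma)=\sigma$.

If $w\in\sigma$ and $v\notin\sigma$, then $\rho_j^{-1}(\sigma)=\sigma\cup\{w^+,v_j\}$. In this graph $v_j$ is dominated by $w^+$, and deleting it leaves a cone with apex $w$.

If $v\in\sigma$, then $\sigma\setminus\{v\}\subseteq\Lambda$. For every $u\in\sigma\setminus\{v\}$ the vertex $u^+$ belongs to $\rho_j^{-1}(\sigma)$ and dominates $u$ there. After deleting all these vertices $u$, only new vertices remain. They form a cone with apex $v_i$ for any $i\neq j$.
\end{proof}

\section{Limits of generic towers are homogeneous}

Here we associate a Peano continuum with every sufficiently rich inverse sequence of arrows. The goal is Theorem \ref{Uniqueness}, which says that this continuum is homogeneous and depends only on $K$. The existence of such sequences will be proved in Section \ref{BorelSection}.

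\begin{definition}
A \emph{tower} over $K$ is a sequence of finite graphs with weights $(A_n,\mu^n)$, $n\geq0$, together with arrows $p_n\colon(A_{n+1},\mu^{n+1})\to(A_n,\mu^n)$, where $A_0$ has a single vertex. For $m\geq n$ we denote by $p^m_n\colon A_m\to A_n$ the composed arrow. The tower is \emph{generic} if for every $n$, every arrow $f\colon(D,\nu)\to(A_n,\mu^n)$ and every $\delta>0$ there are $m\geq n$ and a $\mu^m$-admissible mapping $g\colon A_m\to D$ such that
\[ f\circ g=p^m_n\qquad\text{and}\qquad\|g_*\mu^m-\nu\|<\delta. \]
\end{definition}

Fix a generic tower. All the graphs $A_n$ are connected. If $s\colon D\to A_n$ is admissible for every weight, we can turn it into an arrow by distributing the weight of each vertex over its fibre in any fixed positive proportions. Applying this repeatedly to the mappings from Lemma \ref{Subdivision}, we get:
\begin{equation}\label{Shrink}
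\parbox{0.82\textwidth}{for all $n$ and $k$, if $m$ is large enough, then $p^m_n$ sends vertices at distance at most $k$ to adjacent vertices.}
\end{equation}
Let $\X$ be the inverse limit of the finite discrete spaces $A_n$. Write $xEx'$ if $x_n\sim x'_n$ for all $n$. By \eqref{Shrink}, $E$ is a closed equivalence relation, so $X=\X/E$ is a compactum. We call $X$ the \emph{limit} of the tower, fix a metric on it and denote the quotient mapping by $\pi$. For $q\in K$, the measures $\mu^n_q$ determine a measure $\mu^\infty_q$ on $\X$, and we put $\mu_q=\pi_*\mu^\infty_q$.

For $S\subseteq A_n$ let $[S]=\pi(\{x\in\X;\ x_n\in S\})$. The sets $[a]=[\{a\}]$, $a\in A_n$, are called the \emph{cells} of $A_n$. They form a closed cover of $X$ whose mesh tends to zero, as $\pi$ is uniformly continuous. Since adjacent pairs lift along every $p_n$, two cells of $A_n$ meet if and only if the corresponding vertices are adjacent.

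\begin{proposition}\label{Peano}
If $S\subseteq A_n$ is connected, then $[S]$ is a continuum. The space $X$ is a Peano continuum of dimension at most two.
\end{proposition}
\begin{proof}
Suppose that $[S]$ is the union of two disjoint nonempty closed sets. For large $m$, every cell of $A_m$ lying over $S$ is contained in one of these two sets. Cells of adjacent vertices meet, so we obtain a contradiction with the connectedness of $(p^m_n)^{-1}(S)$. In particular, $X=[A_0]$ and all cells are continua, and so $X$ is a Peano continuum.

Given $n$, factor some $p^m_n$ through a mapping $g\colon A_m\to A_n''$, where $A_n''$ comes from Lemma \ref{Subdivision}. The sets $[g^{-1}(d)]$, $d\in A_n''$, form a closed cover refining the cells of $A_n$. No four of them have a common point, because $A_n''$ has no clique with four elements.
\end{proof}

\begin{proposition}\label{Measures}
The measures $\mu_q$ have the following properties.
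\begin{enumerate}
\item $\mu_q([S])=\mu^n_q(S)$ for all $q\in K$ and $S\subseteq A_n$.
\item $\max\{\mu^n_q(a);\ q\in K,\ a\in A_n\}\to0$. In particular, each $\mu_q$ is nonatomic.
\item For every $q\in K$ there is a Borel set $W_q\subseteq X$ with $\mu_q(W_q)=1$ and $\mu_{q'}(W_q)=0$ for all $q'\neq q$.
\item The mapping $q\mapsto\mu_q$ is a homeomorphic embedding.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) It is enough to prove that the closed set $N=\{x\in\X;\ x'_n\neq x_n\text{ for some }x'Ex\}$ is $\mu^\infty_q$-null. Let $\delta>0$. Make $s\colon A_n''\to A_n$ an arrow in such a way that each $\bar a$ receives more than the fraction $1-\delta$ of the weight of $a$. Let $g\colon A_m\to A_n''$ be given by genericity for this $\delta$. If $g(x_m)=\bar a$ for some $a$, then $x\notin N$ by Lemma \ref{Subdivision}(iii). Thus $\mu_q^\infty(N)<2\delta$.

(ii) Apply genericity to the arrow from a uniformly weighted clique with $r$ vertices onto $A_0$. For large $m$, every vertex of $A_m$ then has weight at most $1/r+\delta$.

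(iii) For $k\in\N$ choose a continuous function $\psi\colon K\to(0,1)$ with $\psi(q)>1-2^{-k-1}$ and $\psi<2^{-k-1}$ outside the open ball around $q$ of radius $1/k$. Apply genericity to the arrow from a clique with two vertices of weights $\psi$ and $1-\psi$ onto $A_0$. By (i), we obtain a closed set $V_k\subseteq X$ with $\mu_q(V_k)>1-2^{-k}$ and $\mu_{q'}(V_k)<2^{-k}$ for all $q'$ outside that ball. Put $W_q=\bigcup_l\bigcap_{k\geq l}V_k$.

(iv) The $\mu^\infty_q$-measure of every clopen set depends continuously on $q$, so the mapping is continuous. It is injective by (iii).
\end{proof}

The next lemma strengthens genericity by prescribing the image of an arbitrary point of $\X$. The price is that the diagram commutes only up to adjacency.

\begin{lemma}\label{Pointed}
Let $f\colon(D,\nu)\to(A_n,\mu^n)$ be an arrow, $x\in\X$, $d\in f^{-1}(x_n)$ and $\delta>0$. Then there are $m\geq n$ and a $\mu^m$-admissible mapping $g\colon A_m\to D$ such that $g(x_m)=d$, $\|g_*\mu^m-\nu\|<\delta$ and $f(g(a))\sim p^m_n(a)$ for every $a\in A_m$.
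\end{lemma}
\begin{proof}
Call a $\mu^m$-admissible mapping $g\colon A_m\to D$, $m\geq n$, \emph{good} if $\|g_*\mu^m-\nu\|<\delta$ and every $a\in A_m$ satisfies
\begin{equation}\label{Good}
f(g(a))=p^m_n(a)\qquad\text{or}\qquad f(g(a))=x_n\sim p^m_n(a).
\end{equation}
By genericity a good mapping exists, and it sends $x_m$ into the connected set $f^{-1}(x_n)$. So it suffices to prove the following claim.

\begin{claim}
Let $g\colon A_m\to D$ be good, let $v=g(x_m)$ and let $w\in f^{-1}(x_n)\setminus\{v\}$ be adjacent to $v$. Then there is a good mapping $g'\colon A_{m'}\to D$ with $g'(x_{m'})=w$.
\end{claim}
\begin{claimproof}
Choose $\eta>0$ and $r\geq2$ with $\|g_*\mu^m-\nu\|+2/r+\eta<\delta$. Apply Lemma \ref{Finger} to $D$ with the weight $g_*\mu^m$. Using $g$ and $\rho$, form the graph $P=A_m\times_DG$ with the weight $\omega$ from Lemma \ref{Amalgamation}. The projection $P\to A_m$ is an arrow and the projection $e\colon P\to G$ is $\omega$-admissible. Apply genericity to the former, with a tolerance less than $\eta$ which is so small that $e$ is admissible for all weights within this tolerance of $\omega$. We obtain a mapping $k\colon A_{m'}\to P$ such that $e\circ k$ is $\mu^{m'}$-admissible,
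\[ \rho\circ e\circ k=g\circ p^{m'}_m\qquad\text{and}\qquad\|(e\circ k)_*\mu^{m'}-\gamma\|<\eta. \]
The vertex $e(k(x_{m'}))$ lies in $\rho^{-1}(v)$, so some $\rho_j$ sends it to $w$. Put $g'=\rho_j\circ e\circ k$. This mapping is $\mu^{m'}$-admissible by Lemma \ref{Composition}, and $\|g'_*\mu^{m'}-\nu\|<\delta$.

To verify \eqref{Good}, take $a'\in A_{m'}$ and let $a=p^{m'}_m(a')$. If $g'(a')=g(a)$, there is nothing to prove. Otherwise $g'(a')\in\{v,w\}$ and $g(a)\sim v$. Hence $f(g'(a'))=x_n$ and $f(g(a))\sim x_n$. Each of the alternatives in \eqref{Good} for $g$ and $a$ now yields $x_n\sim p^m_n(a)=p^{m'}_n(a')$. \claimend
\end{claimproof}
\end{proof}

\begin{theorem}\label{Uniqueness}
Let $X$ and $Y$ be the limits of two generic towers over $K$, with measures $\mu_q$ and $\nu_q$ respectively. For any point of $X$ and any point of $Y$ there is a homeomorphism $h\colon X\to Y$ which sends the former to the latter and satisfies $h_*\mu_q=\nu_q$ for all $q\in K$. In particular, $X$ is homogeneous.
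\end{theorem}
\begin{proof}
Denote the towers by $(A_n,\mu^n)$ and $(B_n,\nu^n)$. We use the symbols $p^m_n$, $E$ and $\pi$ for both of them. Let $x\in\X$ and $y\in\Y$ represent the two given points.

\begin{claim}\label{Step}
Let $g\colon A_m\to B_n$ be $\mu^m$-admissible, with $g(x_m)=y_n$ and $\|g_*\mu^m-\nu^n\|<\varepsilon(B_n,\nu^n)$. Then for every $\delta>0$ there are $n'>n$ and a $\nu^{n'}$-admissible mapping $g'\colon B_{n'}\to A_m$ such that $g'(y_{n'})=x_m$, $\|g'_*\nu^{n'}-\mu^m\|<\delta$,
\[ \dist\big(g(g'(b)),p^{n'}_n(b)\big)\leq2\quad\text{for all }b\in B_{n'}, \]
and $g'$ sends vertices at distance at most $3$ to adjacent vertices.
\end{claim}
\begin{claimproof}
By Lemma \ref{Transport} there is a weight $\theta$ on $T=T(B_n)$ with marginals $g_*\mu^m$ and $\nu^n$. Using $g$ and $t_1$, form $D=A_m\times_{B_n}T$ with the weight $\omega$ from Lemma \ref{Amalgamation}. The projection $e\colon D\to A_m$ is acyclic and $e_*\omega=\mu^m$. The projection $D\to T$ followed by $t_2$ is an arrow $f\colon(D,\omega)\to(B_n,\nu^n)$. Moreover $g(e(z))\sim f(z)$ for all $z\in D$. Apply Lemma \ref{Pointed} to $f$, $y$ and $d=(x_m,(y_n,y_n))$, obtaining $k\colon B_{n'}\to D$. The mapping $g'=e\circ k$ has all the required properties except possibly the last one and $n'>n$. By \eqref{Shrink}, these are achieved by composing $g'$ with a sufficiently long bonding mapping. \claimend
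\end{claimproof}

We apply the claim alternately to the two towers, starting with the constant mapping $B_1\to A_0$, which is admissible because it is a copy of the arrow $B_1\to B_0$. We obtain graphs $C_i$, where $C_i=A_{n_i}$ for even $i$, $C_i=B_{n_i}$ for odd $i$ and $n_{i+2}>n_i$, together with mappings $g_i\colon C_{i+1}\to C_i$. At each step we take the tolerance less than $2^{-i}$ and less than the number $\varepsilon$ which Lemma \ref{Transport} assigns to $C_i$.

For $z=(x',y')\in\X\times\Y$ let $z^i=x'_{n_i}$ if $i$ is even and $z^i=y'_{n_i}$ if $i$ is odd. Define closed sets
\[ R_i=\big\{z\in\X\times\Y;\ \dist(g_i(z^{i+1}),z^i)\leq3\big\},\qquad R=\bigcap_iR_i. \]
Clearly $(x,y)\in R$. If $z\in R_{i+1}$, then $g_i(z^{i+1})$ is adjacent to $g_i(g_{i+1}(z^{i+2}))$, which is at distance at most $2$ from $z^i$. Hence $R_{i+1}\subseteq R_i$. The set $R_i$ projects onto $\X$ for odd $i$ and onto $\Y$ for even $i$. By compactness, $R$ projects onto both.

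Let $(x',y'),(x'',y'')\in R$. If $x'Ex''$, then $\dist(y'_{n_i},y''_{n_i})\leq7$ for all odd $i$, and so $y'Ey''$ by \eqref{Shrink}. The converse follows in the same way. Thus the compact set $(\pi\times\pi)(R)$ is the graph of a bijection $h\colon X\to Y$. It is a homeomorphism and $h(\pi(x))=\pi(y)$.

Finally, let $F\colon Y\to\R$ be continuous and let $q\in K$. For odd $i$ choose a point $\xi_b\in[b]$ for each $b\in C_i$. For every $x'\in\X$, the point $h(\pi(x'))$ lies in the cell of a vertex at distance at most $3$ from $b=g_i(x'_{n_{i+1}})$. So its distance from $\xi_b$ is at most four times the mesh of the cells of $C_i$. Taking limits over odd $i$, we get
\[ \int F\circ h\,d\mu_q=\lim\sum_{b\in C_i}F(\xi_b)\,\big((g_i)_*\mu_q^{n_{i+1}}\big)(b)=\lim\sum_{b\in C_i}F(\xi_b)\,\nu^{n_i}_q(b)=\int F\,d\nu_q. \qedhere \]
\end{proof}

\section{The topology of the limit determines the measures}

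We now prove that every homeomorphism between limits of generic towers respects their families of measures. Cohomology will tell us which closed sets have measure less than $\frac12$ for all $q$, and this information turns out to be sufficient.

We keep a generic tower over $K$ with limit $X$. For a closed set $Y\subseteq X$ let $A_n[Y]=\{a\in A_n;\ [a]\cap Y\neq\emptyset\}$. Note that $p_n$ maps $A_{n+1}[Y]$ into $A_n[Y]$.

\begin{lemma}\label{Continuity}
For closed sets $Y\subseteq X$ there are isomorphisms $\varinjlim H(A_n[Y])\to\check H(Y)$ which commute with restrictions. In particular, $\check H(X)$ is the increasing union of the finite groups $H(A_n)$.
\end{lemma}
\begin{proof}
Choose one element in each set $\pi^{-1}(y)$ and denote its $n$-th coordinate by $s_n(y)$. Call $\varepsilon>0$ \emph{$n$-fine} if any two cells of $A_n$ at distance less than $\varepsilon$ meet. All sufficiently small numbers are $n$-fine, and for such $\varepsilon$ the mapping $s_n\colon Y_\varepsilon\to A_n[Y]$ preserves adjacency. Since $p_n\circ s_{n+1}=s_n$, the mappings $s_n^*$ induce a homomorphism $\varinjlim H(A_n[Y])\to\check H(Y)$, and it commutes with restrictions.

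Let $\varepsilon$ be $n$-fine and let $m\geq n$ be such that all cells of $A_m$ have diameter less than $\varepsilon/2$. For $a\in A_m[Y]$ choose $t(a)\in[a]\cap Y$. Then $t\colon A_m[Y]\to Y_\varepsilon$ preserves adjacency. The mapping $s_n\circ t$ is contiguous to the restriction of $p^m_n$, which proves injectivity. If $\varepsilon'<\varepsilon/2$ is $m$-fine, then $t\circ s_m\colon Y_{\varepsilon'}\to Y_\varepsilon$ is contiguous to the identity mapping, which proves surjectivity. The last assertion follows from Lemma \ref{Vietoris}.
\end{proof}

\begin{definition}
A closed set $Z\subseteq X$ is \emph{light} if $\mu_q(Z)<\frac12$ for every $q\in K$. It is \emph{rich} if for every open set $U\supseteq Z$ the restriction $\check H(X)\to\check H(X\setminus U)$ has infinite kernel.
\end{definition}

Being rich is a purely topological property of the pair $(X,Z)$.

\begin{proposition}\label{Light}
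A closed subset of $X$ is light if and only if it is contained in a subcontinuum of $X$ which is not rich.
\end{proposition}
\begin{proof}
We begin with an observation. For a closed set $Z$, the unions of the cells in $A_n[Z]$ decrease to $Z$. So the continuous functions $q\mapsto\mu^n_q(A_n[Z])$ decrease to the function $q\mapsto\mu_q(Z)$. By the compactness of $K$,
\begin{equation}\label{Dini}
\text{if $Z$ is light, then }\max_{q\in K}\mu^n_q(A_n[Z])<\tfrac12\text{ for some }n.
\end{equation}
The proposition is a consequence of the following three claims.

\begin{claim}
A light set is not rich.
\end{claim}
\begin{claimproof}
Let $Z$ be light, take $n$ as in \eqref{Dini} and put $S=A_n[Z]$. The set $Y=[A_n\setminus S]$ is closed and disjoint from $Z$. Consider a class in the kernel of $\check H(X)\to\check H(Y)$. By Lemma \ref{Continuity}, it is represented by some $\alpha\in H(A_m)$, $m\geq n$, which vanishes on $A_m[Y]$. In particular, $\alpha$ vanishes on all fibres of $p^m_n$ over $A_n\setminus S$. The restrictions of $\alpha$ to the fibres of the arrow $p^m_n$ therefore form a twist whose support is contained in $S$. As $S$ is not heavy, this twist is zero. By Lemma \ref{Vietoris}, $\alpha$ comes from $H(A_n)$. So the kernel is contained in the finite group $H(A_n)$. \claimend
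\end{claimproof}

\begin{claim}
A continuum $Z\subseteq X$ which is not light is rich.
\end{claim}
\begin{claimproof}
Let $\mu_q(Z)\geq\frac12$ and let $U\supseteq Z$ be open. The graph $A_n[Z]$ is connected, because $Z$ is connected and cells of nonadjacent vertices are disjoint. Let $J$ consist of the vertices of $A_n[Z]$ and their neighbours. Either $J=A_n$, or $J$ is strictly larger than $A_n[Z]$. As weights are positive, $J$ is heavy in both cases. For all large $n$ we have $[J]\subseteq U$.

For such $n$, take $f\colon(D,\nu)\to(A_n,\mu^n)$ and $\beta$ from Lemma \ref{Circle}, and let $g\colon A_m\to D$ be given by genericity. The class $\alpha=g^*\beta$ vanishes on $(p^m_n)^{-1}(A_n\setminus J)$, which contains $A_m[X\setminus U]$. So $\alpha$ belongs to the kernel of $\check H(X)\to\check H(X\setminus U)$. By Lemma \ref{Vietoris} applied to restrictions of $g$, the class $\alpha$ does not vanish on the fibres of $p^m_n$ over $J$. Hence it does not come from $H(A_n)$. The kernel is thus contained in none of the groups $H(A_n)$, so it is infinite. \claimend
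\end{claimproof}

\begin{claim}
Every light set is contained in a light continuum.
\end{claim}
\begin{claimproof}
Let $Z$ be light, take $n$ as in \eqref{Dini} and put $S=A_n[Z]$. Fix $\delta>0$ with $\mu^n_q(S)+2\delta<\frac12$ for all $q$. Let $D$ be the product of $A_n$ with the clique $\{0,1\}$. The projection $D\to A_n$ is acyclic. Make it an arrow by giving the fraction $\delta$ of the weight of each $a$ to $(a,1)$. Let $g\colon A_m\to D$ be given by genericity for this $\delta$. The set $g^{-1}(A_n\times\{1\})$ is connected, meets every fibre of $p^m_n$ and has weight less than $2\delta$ for every $q$. Since the fibres are connected, the set $S'=(p^m_n)^{-1}(S)\cup g^{-1}(A_n\times\{1\})$ is connected. By Propositions \ref{Peano} and \ref{Measures}(i), $[S']$ is a light continuum containing $Z$. \claimend
\end{claimproof}
\end{proof}

\begin{theorem}\label{Recovery}
Let $X$ and $Y$ be the limits of generic towers over compacta $K$ and $L$, with measures $(\mu_q)_{q\in K}$ and $(\nu_l)_{l\in L}$. For every homeomorphism $h\colon X\to Y$ there is a unique homeomorphism $\hat h\colon K\to L$ such that $h_*\mu_q=\nu_{\hat h(q)}$ for all $q\in K$.
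\end{theorem}
\begin{proof}
Identify $X$ with $Y$ by means of $h$. By Proposition \ref{Light}, the two families of measures have the same light sets. In view of Proposition \ref{Measures}(iv) and of symmetry, it suffices to show that every $\mu_q$ is equal to some $\nu_l$.

Fix $q\in K$, write $\mu=\mu_q$ and let $W=W_q$ be the set from Proposition \ref{Measures}(iii). Choose a compact set $Z\subseteq W$ with $\mu(Z)=\frac12$. It is not light, so some $\nu=\nu_l$ satisfies $\nu(Z)\geq\frac12$. We are going to prove that $\nu=\mu$.

\begin{claim}\label{Exchange}
Let $R\subseteq Z$ and $B\subseteq X\setminus Z$ be Borel sets with $\mu(B)<\mu(R)$. Assume that $B$ is contained in $W$ or in a light set. Then $\nu(Z)-\nu(R)+\nu(B)\leq\frac12$.
\end{claim}
\begin{claimproof}
Let $F_1\subseteq Z\setminus R$ and $F_2\subseteq B$ be compact. Then $\mu(F_1\cup F_2)<\frac12$. For $q'\neq q$ we have $\mu_{q'}(F_1)=0$ and $\mu_{q'}(F_2)<\frac12$. So $F_1\cup F_2$ is light, and $\nu(F_1)+\nu(F_2)<\frac12$. The claim follows from the inner regularity of $\nu$. \claimend
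\end{claimproof}

For $1\leq k\leq N$, split $Z$ into $N$ Borel sets of equal $\mu$-measure and let $R_{k,N}$ be the union of $k$ of them with the smallest $\nu$-measures. Then
\[ \mu(R_{k,N})=\frac{k}{2N},\qquad\nu(R_{k,N})\leq\frac kN\,\nu(Z). \]
Claim \ref{Exchange} with $R=R_{1,N}$ and $B=\emptyset$ gives $(1-1/N)\nu(Z)\leq\frac12$ for all $N$. Hence $\nu(Z)=\frac12$, and the conclusion of the claim simplifies to $\nu(B)\leq\nu(R)$.

Let $B\subseteq X\setminus Z$ be a Borel subset of a light set, so that $\mu(B)<\frac12$. Whenever $\mu(B)<k/(2N)\leq\frac12$, we get $\nu(B)\leq\nu(R_{k,N})\leq k/(2N)$. Thus $\nu(B)\leq\mu(B)$. By Proposition \ref{Measures}(i) and (ii), $X$ is covered by finitely many light sets. So $\nu\leq\mu$ on all Borel subsets of $X\setminus Z$. Both measures give the value $\frac12$ to $X\setminus Z$, hence they agree on this set.

Finally, let $R\subseteq Z$ be Borel and let $0\leq t<\mu(R)$. There is a compact set $B\subseteq W\setminus Z$ with $\mu(B)=t$, and the claim gives $\nu(R)\geq\nu(B)=t$. Therefore $\nu\geq\mu$ on Borel subsets of $Z$ as well, and $\nu=\mu$.
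\end{proof}

\section{Generic towers can be chosen in a Borel way}\label{BorelSection}

It remains to construct a generic tower over every $K\in\mathcal K(Q)$ and to embed its limit into $Q$, both measurably in $K$. The first task is done by direct bookkeeping and the second one by selection.

\begin{lemma}\label{BorelTower}
One can assign to every $K\in\mathcal K(Q)$ a generic tower over $K$, with vertices in $\N$, so that for each $m$ the diagram of graphs $A_0\leftarrow\dots\leftarrow A_m$ takes only finitely many values, each of them on a Borel subset of $\mathcal K(Q)$.
\end{lemma}
\begin{proof}
We define weights over the whole of $Q$ and then restrict them to $K$. Fix a countable dense set $\mathcal D$ of strictly positive continuous functions on $Q$. A \emph{task} is a quadruple $(n,D,f,\kappa)$, where $n\geq0$, $D$ is a finite graph with vertices in $\N$, $f\colon D\to\N$ is a function and $\kappa=(\kappa_d)_{d\in D}\in\mathcal D^D$. Fix a sequence, independent of $K$, in which every task occurs infinitely many times.

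Let $A_0=\{1\}$. Suppose that the tower has been defined up to $A_m$ and that $(n,D,f,\kappa)$ is the $m$-th task. Call the step \emph{active} if $n\leq m$, $f$ is a regular mapping of $D$ onto $A_n$, and for the support $S$ of each nonzero twist of $f$ the compactum $K$ meets the open set $\{q\in Q;\ \mu^n_q(S)>\frac12\}$. If the step is not active, repeat $(A_m,\mu^m)$ with the identity as the bonding mapping. If it is active, put
\begin{equation}\label{TaskWeight}
\nu^\kappa_q(d)=\mu^n_q(f(d))\cdot\frac{\kappa_d(q)}{\sum_{d'\in f^{-1}(f(d))}\kappa_{d'}(q)}.
\end{equation}
Then $f\colon(D,\nu^\kappa)\to(A_n,\mu^n)$ is an arrow over $K$. Let $A_{m+1}=D\times_{A_n}A_m$ with the weight from Lemma \ref{Amalgamation}, and rename its vertices by a fixed injection $\N^2\to\N$. Both projections are arrows over $K$. We take the projection onto $A_m$ as $p_m$. The projection $g$ onto $D$ satisfies $f\circ g=p^{m+1}_n$ and $g_*\mu^{m+1}=\nu^\kappa$.

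The graphs, the bonding mappings and the weights over $Q$ up to level $m$ depend only on which of the first $m$ steps were active. Once they are fixed, the next step is active for an open set of compacta $K$. The measurability assertion follows by induction.

To check genericity, let $f\colon(D,\nu)\to(A_n,\mu^n)$ be an arrow over $K$ and let $\delta>0$. We may assume that $D\subseteq\N$. Extend the functions $q\mapsto\nu_q(d)$ to positive continuous functions on $Q$. If these extensions are substituted for $\kappa_d$ in \eqref{TaskWeight}, the result is equal to $\nu$ on $K$. So there is $\kappa\in\mathcal D^D$ with $\|\nu^\kappa-\nu\|<\delta$ over $K$. Any step $m\geq n$ with the task $(n,D,f,\kappa)$ is active and provides the required mapping $g$.
\end{proof}

Denote by $\X_K$, $E_K$ and $X_K$ the inverse limit, the equivalence relation and the limit of the tower assigned to $K$.

\begin{lemma}\label{BorelEmbedding}
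There is a Borel measurable mapping $\Phi\colon\mathcal K(Q)\to\mathcal K(Q)$ such that $\Phi(K)$ is homeomorphic to $X_K$ for every $K$.
\end{lemma}
\begin{proof}
Let $\Omega$ be the countable power of the one-point compactification of $\N$. Then $\X_K\in\mathcal K(\Omega)$ and $E_K\in\mathcal K(\Omega^2)$. Vertices and adjacent pairs lift along the bonding mappings. Therefore the question whether $\X_K$ or $E_K$ meets a given basic open set is decided by a fixed finite part of the tower. By Lemma \ref{BorelTower} and \cite[Lemma 2.1]{DV}, the mappings $K\mapsto\X_K$ and $K\mapsto E_K$ are Borel measurable. Consider the closed subspaces
\[ F_K=\big\{u\in C(\Omega,\R);\ u(x)=u(x')\text{ for all }(x,x')\in E_K\big\}. \]

\begin{claim}
The open ball with centre $u\in C(\Omega,\R)$ and radius $r$ meets $F_K$ if and only if $E_K$ is contained in the open set $\{(x,x');\ |u(x)-u(x')|<2r\}$.
\end{claim}
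\begin{claimproof}
The condition is clearly necessary. If it holds, then for each $\xi\in X_K$ there is $t_\xi\in\R$ with $|u-t_\xi|<r$ on $\pi^{-1}(\xi)$. As $\pi$ is a closed mapping, the same inequality holds on the preimage of a neighbourhood of $\xi$. A partition of unity yields $v\in C(X_K,\R)$ with $|u-v\circ\pi|<r$ on $\X_K$. Extend $u-v\circ\pi$ to a function $w\in C(\Omega,\R)$ of norm less than $r$. Then $u-w\in F_K$. \claimend
\end{claimproof}

By the claim, the theorem of Kuratowski and Ryll-Nardzewski applies. It gives Borel measurable mappings $u_i\colon\mathcal K(Q)\to C(\Omega,\R)$ such that the functions $u_i(K)$, $i\in\N$, are dense in $F_K$. By the Tietze theorem, $F_K$ separates distinct $E_K$-classes, and hence so do these functions. Fix a homeomorphism $\vartheta\colon\R\to(0,1)$ and let $U_K=(\vartheta\circ u_i(K))_{i\in\N}\in C(\Omega,Q)$. Then $K\mapsto U_K$ is Borel measurable, and $U_K$ induces a homeomorphism of $X_K$ onto $\Phi(K):=U_K(\X_K)$. The mapping $(U,Z)\mapsto U(Z)$ from $C(\Omega,Q)\times\mathcal K(\Omega)$ to $\mathcal K(Q)$ is continuous \cite[Lemma 2.5]{DV}, so $\Phi$ is Borel measurable.
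\end{proof}

\begin{theorem}\label{Main}
There is a Borel measurable mapping $\Phi\colon\mathcal K(Q)\to\mathcal K(Q)$ such that every $\Phi(K)$ is a homogeneous Peano continuum of dimension at most two, and $\Phi(K)$ is homeomorphic to $\Phi(L)$ if and only if $K$ is homeomorphic to $L$.
\end{theorem}
\begin{proof}
Take $\Phi$ from Lemma \ref{BorelEmbedding}. By Proposition \ref{Peano} and Theorem \ref{Uniqueness}, $X_K$ is a homogeneous Peano continuum of dimension at most two. If $X_K$ is homeomorphic to $X_L$, then $K$ is homeomorphic to $L$ by Theorem \ref{Recovery}. Conversely, let $\varphi\colon K\to L$ be a homeomorphism. Replacing every weight $(\nu_l)_{l\in L}$ by $(\nu_{\varphi(q)})_{q\in K}$ turns the tower assigned to $L$ into a generic tower over $K$ with the same limit $X_L$. By Theorem \ref{Uniqueness}, $X_K$ is homeomorphic to $X_L$.
\end{proof}

\begin{corollary}\label{Complete}
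Homeomorphism is a complete orbit equivalence relation on the class of homogeneous Peano continua of dimension at most two, and hence also on the classes of homogeneous continua and of homogeneous compacta. In particular, none of these classes is classifiable by countable structures.
\end{corollary}
\begin{proof}
Compose the reductions given by Zielinski's theorem with $\Phi$. The last assertion holds because some orbit equivalence relations are not classifiable by countable structures \cite{Hjorth}.
\end{proof}

\begin{corollary}\label{Groups}
For every $K\in\mathcal K(Q)$, the set $\{\mu_q;\ q\in K\}$ is homeomorphic to $K$ and invariant under $\Homeo(X_K)$. The mapping $h\mapsto\hat h$ is a continuous homomorphism of $\Homeo(X_K)$ onto $\Homeo(K)$ whose kernel acts transitively on $X_K$.
\end{corollary}
\begin{proof}
The first assertion follows from Proposition \ref{Measures}(iv) and Theorem \ref{Recovery}. The mapping $h\mapsto\hat h$ is a continuous homomorphism because $\Homeo(X_K)$ acts continuously on the compact space of measures on $X_K$. Given $\varphi\in\Homeo(K)$, apply Theorem \ref{Uniqueness} to the tower assigned to $K$ and to its reindexing by $\varphi$. For any two points of $X_K$ we obtain $h\in\Homeo(X_K)$ which sends one to the other and satisfies $\hat h=\varphi$. This proves surjectivity and, for $\varphi=\mathrm{id}$, transitivity of the kernel.
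\end{proof}

\end{document}
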